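\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Transversal trees by random greedy embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $k$ disjoint sets of $W$ vertices in a graph, such that each vertex has fewer than $\eps W$
neighbours in each of the other sets, and there is an edge between any $\eps W$ vertices of one set
and any $\eps W^{1/(k-1)}$ vertices of another. Scott, Seymour and Spirkl proved that, for small
$\eps$, every $k$-vertex tree can then be found as an induced subgraph with each vertex in its own
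prescribed set. We prove this with one union bound, by choosing the vertices at random. The same
argument contains their theorem on caterpillars, works with $\eps=1/(k+1)$, and allows $k-1$ to be
replaced by the number of leaves. We also give short proofs of their other main results, on paths, on
cycles, and on the sharpness of the exponent.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a set $X$ of vertices, $N(X)$ is the set of vertices
outside $X$ with a neighbour in $X$, and $N(v)$ means $N(\{v\})$. Two disjoint sets are
{\em anticomplete} if no edge joins them.

We follow the terminology of~\cite{SSS}. A list $\B=(B_1,\ldots,B_k)$ of disjoint nonempty vertex
sets is a {\em blockade} of {\em length} $k$. The sets $B_i$ are its {\em blocks}, and
$W=\min_i|B_i|$ is its {\em width}. An induced subgraph is {\em transversal} if it consists of one
vertex from each block. If $H$ is an {\em ordered} graph, that is, its vertices come in a list
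$h_1,\ldots,h_k$, then an {\em ordered transversal copy} of $H$ is a choice of $x_i\in B_i$
$(1\le i\le k)$ such that $x_i,x_j$ are adjacent exactly when $h_i,h_j$ are.

Erd\H{o}s, Hajnal and Pach~\cite{EHP} showed that a blockade of length $k$ with no such copy has two
subsets of different blocks, both of size polynomial in $W$, with all edges or no edges between them.
Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} obtained anticomplete sets of linear size in sparse
graphs with no induced copy of a given forest, but their proof uses many more blocks than the forest
has vertices. Scott, Seymour and Spirkl~\cite{SSS} studied the case when there are no blocks to spare.
To state their results, let $\eps,c>0$, and call $\B$ {\em $(\eps,c)$-robust} if for all $i\ne j$:
\begin{itemize}
\item each vertex of $B_i$ has fewer than $\eps W$ neighbours in $B_j$; and
\item no $X\subseteq B_i$ with $|X|\ge\eps W$ is anticomplete to any $Y\subseteq B_j$ with
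$|Y|\ge\eps W^c$.
\end{itemize}
(In their language, $\B$ has local degree less than $\eps W$ and is $(\eps W,\eps W^c)$-cohesive.)
This hypothesis becomes weaker as $\eps$ or $c$ increases. It is unaffected by permuting the blocks,
and it survives shrinking every block to size $W$; so in the proofs we assume that all blocks have
size $W$.

Our main purpose is a simpler proof of their theorem on trees~\cite[1.6]{SSS}:

\begin{thm}\label{tree}
(Proved in \ref{greedy}.) Let $H$ be an ordered tree with $k\ge2$ vertices, and let $\eps=1/(k+1)$.
Every $(\eps,1/(k-1))$-robust blockade of length $k$ contains an ordered transversal copy of $H$.
\end{thm}

The original proof takes $\eps=4^{1-k}$, and compares the numbers of copies of $H$ and of two smaller
forests, by induction on $k$. A separate induction, which passes to smaller blockades and has two
cases, gives a better exponent for {\em caterpillars} (trees with a path through all their non-leaf
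vertices). We replace both inductions by one estimate for a random process. Different numberings of
the tree then give:

\begin{thm}\label{better}
(Proved after \ref{greedy}.) In \ref{tree}, the exponent $1/(k-1)$ may be replaced
\begin{itemize}
\item by $1/d$, if $H$ is a caterpillar with maximum degree $d$; and
\item by $1/\ell$, if $H$ is any tree with $\ell$ leaves.
\end{itemize}
\end{thm}

The first bullet is~\cite[1.7]{SSS}, and the second appears to be new. It is conjectured
in~\cite[5.3]{SSS} that $1/d$ works for all trees of maximum degree $d$. The second bullet proves this
for subdivided stars, but we do not settle it in general.

The three remaining main results of~\cite{SSS} (1.5, 1.4 and 1.8 there) are the following, in each
case with the same exponent as the original and an $\eps$ at least as large.

\begin{thm}\label{path}
(Proved in \ref{path2}.) For $k\ge2$, every $(1/(2k-2),1)$-robust blockade of length $k$ contains a
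transversal path.
\end{thm}

\begin{thm}\label{cycle}
(Proved in \ref{long} and \ref{four}.) Every $(1/4,1/3)$-robust blockade of length four contains a
transversal cycle, and so does every $(1/(2k+5),1/2)$-robust blockade of length $k\ge5$.
\end{thm}

\begin{thm}\label{sharp}
(Proved in \ref{example}.) Let $H$ be an ordered tree with $k$ vertices and a vertex of degree
$t\ge3$. For all $c>1/t$ and $\eps>0$, some $(\eps,c)$-robust blockade of length $k$ contains no
ordered transversal copy of $H$.
\end{thm}

The last of these is stated in~\cite{SSS} for stars. No result of~\cite{SSS} is assumed below, and each
section says which ideas it borrows. We do not revisit the supplementary results of that paper on
brooms and unordered stars.

\section{Ordered trees}

Robustness enters the proof of \ref{tree} through the next observation, a variant
of~\cite[4.1]{SSS}.

\begin{thm}\label{degree}
Let $\B$ be $(\eps,c)$-robust, let $i\ne j$, and let $X\subseteq B_j$ with $|X|\ge3\eps W$. Then
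$\eps W^c>1$, and fewer than $\eps W^c$ vertices of $B_i$ have fewer than $W^{1-c}$ neighbours in $X$.
\end{thm}
\Proof
A single vertex of $B_i$ is anticomplete to at least $\eps W$ vertices of $X$, so $\eps W^c>1$.
If $\lceil\eps W^c\rceil\le 2\eps W^c$ vertices of $B_i$ each had fewer than $W^{1-c}$ neighbours in
$X$, they would have at most $2\eps W$ neighbours there in total. They would then be anticomplete to
$\eps W$ vertices of $X$, which is impossible.\bbox

We embed the tree one vertex at a time, choosing each vertex uniformly from those available. Sudakov and
Vondr\'ak~\cite{SV} used such a process for non-induced trees, and also bounded the probability of a
run by multiplying the probabilities of its steps. The idea of applying \ref{degree} to one vertex
while the others are held fixed comes from~\cite[5.2]{SSS}. What we add is that only the choices from
a parent up to its child need to be examined.

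Number the vertices of a tree $1,\ldots,k$ so that each $i\ge2$ has exactly one smaller neighbour
$p(i)$, its {\em parent}, and put
$$m(i)=|\{p(i),p(i)+1,\ldots,i\}\setminus\{1\}|.$$
Every tree has such a numbering, and we can permute the blocks to match it. Since $m(i)\le k-1$, the
following implies \ref{tree}. It also contains the counting version~\cite[5.2]{SSS}.

\begin{thm}\label{greedy}
Let $H$ be a tree with $k\ge2$ vertices, numbered in this way. Let $\eps=1/(k+1)$, and let $c>0$ with
$c\,m(i)\le1$ for $2\le i\le k$. Every $(\eps,c)$-robust blockade $(B_1,\ldots,B_k)$ of width $W$
contains at least $2\eps W^{k-(k-1)c}$ ordered transversal copies of $H$.
\end{thm}
\Proof
Choose $x_1\in B_1$ uniformly at random. For $i=2,\ldots,k$ in turn, consider the vertices of $B_i$
adjacent to $x_{p(i)}$ and to no other of $x_1,\ldots,x_{i-1}$. If there are at least $W^{1-c}$ of
them, choose one uniformly as $x_i$; otherwise stop, and say that step $i$ {\em fails}. So, whatever
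the history, a given vertex is chosen as $x_i$ with probability at most $W^{c-1}$, or $W^{-1}$ if $i=1$.

\step{1}{For $2\le i\le k$, step $i$ fails with probability at most $\eps$.}
Let $p=p(i)$, and condition on $x_1,\ldots,x_{p-1}$. Each of the $W^{i-p-1}$ ways to specify
$x_{p+1},\ldots,x_{i-1}$ determines the set $X$ of vertices in $B_i$ adjacent to no $x_j$ with $j<i$
and $j\ne p$; and $|X|\ge W-(k-2)\eps W=3\eps W$. Step $i$ fails only if $x_p$ has fewer than
$W^{1-c}$ neighbours in $X$. By \ref{degree}, then, at most $\eps W^c\cdot W^{i-p-1}$ sequences
$(x_p,\ldots,x_{i-1})$ make it fail. Such a sequence has $i-p$ terms, of which $m(i)-1$ have index at
least two, so it occurs with probability at most $W^{c(m(i)-1)-(i-p)}$. The product of these two bounds
is $\eps W^{c\,m(i)-1}\le\eps$, giving (1).

\medskip
Hence the process produces an ordered transversal copy of $H$ with probability at least
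$1-(k-1)\eps=2\eps$. Any one copy is produced with probability at most $W^{(k-1)c-k}$, and
\ref{greedy} follows.\bbox

\noindent{\bf Proof of \ref{better}.}\ \ 
Number $H$ breadth-first from a leaf, so that $p(2)\le\cdots\le p(k)$. Then $1$ and $p(i)+1,\ldots,i$
are all leaves of the subtree on $\{1,\ldots,i\}$. A subtree has no more leaves than $H$, so
$m(i)\le\ell$. If $H$ is a caterpillar, take a maximal path through its non-leaf vertices, start at one
end of it, and among the children of each vertex list the one on the path last. Now the children of each
vertex come immediately after it, so $m(i)\le d$. In both cases \ref{greedy} applies.\bbox

\section{Paths}

For unordered copies we may decide as we go which block to use next. The tool for this is a
minimality argument, used throughout~\cite{SSS} and earlier in~\cite{cats}.

\begin{thm}\label{trim}
Let $Z,D_1,\ldots,D_n$ be subsets of distinct blocks of an $(\eps,c)$-robust blockade, and let $r>0$.
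If $\max_j|N(Z)\cap D_j|\ge r$, then some $Z'\subseteq Z$ satisfies
$r\le\max_j|N(Z')\cap D_j|<r+\eps W$.
\end{thm}
\Proof
Take $Z'$ minimal subject to the lower bound. Deleting one vertex brings the maximum below $r$, and
changes it by less than $\eps W$.\bbox

Taking $D_j=B_j$ in the next statement gives \ref{path}. The argument is that of~\cite[2.2]{SSS},
arranged so that less has to be carried through the induction.

\begin{thm}\label{path2}
Let $D_1,\ldots,D_n$ be subsets of distinct blocks of an $(\eps,1)$-robust blockade, with
$|D_1|\ge\eps W$ and $|D_j|\ge2(n-1)\eps W$ for $j\ge2$. Then some induced $n$-vertex path starts in
$D_1$ and meets every $D_j$.
\end{thm}
\Proof
We use induction on $n$, the case $n=1$ being clear. For $n\ge2$, robustness gives
$|N(D_1)\cap D_2|\ge\eps W$. By \ref{trim}, after renumbering $D_2,\ldots,D_n$, there is
$Z\subseteq D_1$ with $|N(Z)\cap D_2|\ge\eps W$ and $|N(Z)\cap D_j|<2\eps W$ for all $j\ge 3$. Apply
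the inductive hypothesis to $D_2\cap N(Z),D_3\setminus N(Z),\ldots,D_n\setminus N(Z)$, and extend the
resulting path by a vertex of $Z$ adjacent to its first vertex.\bbox

\section{Cycles}

The opening moves in this section follow~\cite[4.2, 4.3]{SSS}, which in turn are related
to~\cite{C5}. For $k\ge5$, the saving is that the three ways of finishing the cycle in~\cite{SSS}
become instances of one lemma.

\begin{thm}\label{close}
Let $\eps=1/(2k+5)$, and let $\B$ be an $(\eps,1/2)$-robust blockade of length $k$. Let $Q$ be an
induced path with ends $u,v$ (possibly equal) whose vertices lie in distinct blocks, and let $S,Z$ be
anticomplete subsets of two further blocks. Call the remaining blocks {\em free}. Suppose that
\begin{itemize}
\item $N(x)\cap V(Q)=\{u\}$ for all $x\in S$, and $N(z)\cap V(Q)=\{v\}$ for all $z\in Z$; and
\item $|S|\ge\eps W^{1/2}$, and $N(Z)$ has at least $k\eps W$ vertices in some free block.
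\end{itemize}
Then $\B$ contains a transversal cycle.
\end{thm}
\Proof
Let the free blocks be $B_1,\ldots,B_n$, so $|V(Q)|+n=k-2$. By \ref{trim} we may shrink $Z$ and
renumber so that $|N(Z)\cap B_n|\ge k\eps W$ and $|N(Z)\cap B_j|<(k+1)\eps W$ for all $j\le n$. Put
$E_n=B_n\cap N(Z)$, and $E_j=B_j\setminus N(Z)$ for $j<n$. Each $E_j$ has size at least $k\eps W$.

Let $C_0=S$. For $j=0,\ldots,n-1$ in turn, delete from $E_{j+1}$ the neighbours of the at most $k-3$
vertices of $V(Q)\cup\{x_0,\ldots,x_{j-1}\}$. At least $3\eps W$ vertices remain, and
$|C_j|\ge\eps W^{1/2}$, so by \ref{degree} some $x_j\in C_j$ is adjacent to at least $W^{1/2}$ of
them. Let $C_{j+1}$ be the set of these neighbours. Finally choose $x_n\in C_n$ and a neighbour $z\in Z$
of $x_n$. The union of $Q$ and the path $u,x_0,\ldots,x_n,z,v$ is a transversal cycle.\bbox

\begin{thm}\label{long}
Let $k\ge5$ and $\eps=1/(2k+5)$. Every $(\eps,1/2)$-robust blockade $(B_1,\ldots,B_k)$ contains a
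transversal cycle.
\end{thm}
\Proof
By \ref{degree}, some $v\in B_1$ has at least $W^{1/2}$ neighbours in each of $B_2,B_3$. All but
fewer than $\eps W$ vertices of $B_4$ have a neighbour in $N(v)\cap B_2$. So by \ref{trim},
exchanging $B_4,B_5$ if necessary, there is $Z\subseteq N(v)\cap B_2$ with
$$|N(Z)\cap B_4|\ge2k\eps W\quad\text{and}\quad|N(Z)\cap B_5|<(2k+1)\eps W.$$
The set $X=B_5\setminus N(Z\cup\{v\})$ has size at least $3\eps W$, so by \ref{degree} there is
$u\in N(v)\cap B_3$ such that $S=N(u)\cap X$ has size at least $W^{1/2}$. One of the sets $Z\cap N(u)$
and $Z\setminus N(u)$ has at least $k\eps W$ neighbours in $B_4$. Apply \ref{close} to $S$ and that
set, where $Q$ is the single vertex $u$ in the first case, and the edge $uv$ in the second.\bbox

\begin{thm}\label{four}
Every $(1/4,1/3)$-robust blockade $(B_1,\ldots,B_4)$ contains a transversal cycle.
\end{thm}
\Proof
Let $s=W^{1/3}/4$; by \ref{degree}, $s>1$. For an edge $uv$ with $u\in B_1$ and $v\in B_2$, put
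$$S=(N(u)\cap B_3)\setminus N(v),\qquad Z=(N(v)\cap B_4)\setminus N(u).$$
By \ref{degree} there are at least $(W-s)W^{2/3}>2sW$ such edges. Also by \ref{degree}, each $v$ is in
fewer than $s$ of them with $|S|<W^{2/3}$, and each $u$ is in fewer than $s$ with $|Z|<W^{2/3}$. So we
can choose $uv$ with $|S|,|Z|\ge W^{2/3}$. An edge between $S$ and $Z$ would complete a transversal
cycle, so we assume they are anticomplete.

Let $n=\lceil s\rceil$. As $2n^2\le8s^2\le|S|$, there are $2n$ disjoint $n$-subsets of $S$, and each
is anticomplete to fewer than $W/4$ vertices of $B_1$. A vertex with fewer than $n$ neighbours in $S$
is anticomplete to at least half of these subsets, so $B_1$ has fewer than $W/2$ such vertices. The
same holds for $Z$. Hence some $y\in B_1$ has at least $n$ neighbours in each of $S,Z$. All but at
most $3W/4$ vertices of $B_2$ are nonadjacent to $y$ and have neighbours in both $N(y)\cap S$ and
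$N(y)\cap Z$. Any one of them, with $y$ and two such neighbours, gives a transversal cycle.\bbox

\section{The exponent cannot be improved}

It remains to prove \ref{sharp}. The example in~\cite[5.6--5.9]{SSS} is assembled from three kinds of
random bipartite graph, using an auxiliary set of size $W^{2/t}$. We keep the auxiliary set, and the
reason why the star is absent, but one random intersection graph (in the spirit of~\cite{KSS}) does the rest.

We need the usual tail bound: a binomial variable with mean at most $\mu$ is at least $a\ge6\mu$ with
probability at most
\begin{equation}\tag{$*$}
\mu^{\lceil a\rceil}/\lceil a\rceil!\le(e\mu/a)^a\le2^{-a}.
\end{equation}
The following implies \ref{sharp}, on assigning $B_1$ to the vertex of degree $t$.

\begin{thm}\label{example}
Let $t\ge3$ and $k\ge2$ be integers, and let $c>1/t$ and $\eps>0$. There is a graph with an
$(\eps,c)$-robust blockade $(B_1,\ldots,B_k)$ such that no vertex of $B_1$ has $t$ pairwise
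nonadjacent neighbours.
\end{thm}
\Proof
We may assume $\eps\le1$. Let $q$ be a large integer, and put
$$W=q^t,\quad s=\eps W^c,\quad\delta=\eps/6,\quad m=\lceil q\ln q\rceil,\quad M=\lfloor\delta q^2\rfloor.$$
Thus $s=\eps q^{ct}$ with $ct>1$. Take disjoint sets $B_1,\ldots,B_k$ of $W$ vertices each, and a set
$\Omega$ of $q^2$ points. Independently, give each vertex $v$ a set $T(v)\subseteq\Omega$ as follows.
If $v\in B_1$, it consists of $t-1$ independent uniform points (repeats are allowed). Otherwise it
contains each point independently with probability $\delta/q$. Join two vertices when their sets meet.
Among any $t$ neighbours of a vertex $v\in B_1$, two have sets containing the same point of $T(v)$, and
so are adjacent. Only robustness needs checking.

\step{1}{With positive probability, every quantity in the table is less than its bound $a$, for all
vertices $v$, all $w\in\Omega$, all $Z\subseteq\Omega$ of the stated size, all $i\ge 1$ and all $j\ge2$.}
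\[
\begin{array}{cllll}
&\text{quantity}&a&\text{mean at most}&\text{cases at most}\\ \hline
\text{(a)}&|T(v)|&\eps q&\delta q&kW\\
\text{(b)}&\#\{x\in B_i:w\in T(x)\}&\eps W/q&\delta W/q&kq^2\\
\text{(c)}&\#\{x\in B_1:T(x)\subseteq Z\},\ |Z|=m&s&q(2\ln q)^{t-1}&q^{2m}\\
\text{(d)}&\#\{x\in B_1:T(x)\subseteq Z\},\ |Z|=M&\eps W&\delta W&2^{q^2}\\
\text{(e)}&\#\{x\in B_j:T(x)\cap Z=\emptyset\},\ |Z|=m&\eps W&Wq^{-\delta}&k2^{q^2}\\
\text{(f)}&\#\{x\in B_j:T(x)\cap Z=\emptyset\},\ |Z|=M&s&We^{-\delta M/q}&k2^{q^2}
\end{array}
\]
Row (a) is automatic for $v\in B_1$. All the other quantities are binomial. Their means are as shown,
because a point lies in $T(x)$ with probability at most $\delta/q$, while $T(x)\subseteq Z$ has
probability $(|Z|/q^2)^{t-1}$ for $x\in B_1$, and $T(x)\cap Z=\emptyset$ has probability at most
$e^{-\delta|Z|/q}$ for $x\notin B_1$. In every row, $a$ is at least six times the mean. In rows
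(a)--(e) the number of cases is $2^{o(a)}$, so $(*)$ shows that the row is violated with probability
$o(1)$ as $q\to\infty$. In row (f) the mean is exponentially small in $q$, so the middle term of $(*)$ is at most
$e^{-\gamma qs}$ for some constant $\gamma>0$. This is enough, since $qs/q^2\to\infty$. So (1) holds.

\medskip
Fix an outcome as in (1). By (a) and (b), each vertex has fewer than $\eps^2W\le\eps W$ neighbours in
each block. Suppose that $X\subseteq B_i$ and $Y\subseteq B_j$ are anticomplete, where $i\ne j$,
$|X|\ge\eps W$ and $|Y|\ge s$. Then the sets $T(X)=\bigcup_{x\in X}T(x)$ and
$T(Y)=\bigcup_{y\in Y}T(y)$ are disjoint. We have $|T(Y)|\ge m$: this follows from (c) if $j=1$, and
otherwise (f) gives $|T(Y)|>q^2-M\ge m$. So (e) forces $i=1$. But then $j\ne1$, and (f) gives
$|T(X)|<M$, contrary to (d). The blockade is therefore $(\eps,c)$-robust, as \ref{example}
requires.\bbox

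\end{document}
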